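\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\hY}{\hat{Y}}
\newcommand{\hy}{\hat{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bhy}{\hat{\mathbf{y}}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof for Slepian-Wolf Coding\\ over Cooperative Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yassaee and Aref gave cut-set type conditions under which correlated sources can be multicast over an arbitrary discrete memoryless network. We give a short, self-contained proof of their theorem. Each node reads its next codeword and a set of exponential clocks from a random tree indexed by its own history, and quantizes by racing the clocks. Averaged over the code, the signals in the network are then exactly i.i.d. A receiver selects the most likely hypothesis among those that pass one threshold test per node and block. The analysis consists of one integral, a union bound and the weak law of large numbers. It avoids the ordered partitions and polytope covering of the original proof, and also the typical sets, compression rates, and covering and packing arguments of the noisy network coding proof.
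\end{abstract}

\section{Introduction}
A node of a cooperative network may hold a source, relay what it hears and act as a receiver, all at the same time. This paper concerns the following question:

\emph{Correlated sources are observed separately at some nodes of a discrete memoryless network. When can every node of a prescribed set recover all of them, at one channel use per source symbol?}

Tuncel \cite{tuncel} answered the question for a broadcast channel with side information at the receivers. For an arbitrary network, Yassaee and Aref \cite{ya09} found the sufficient conditions restated in Theorem~\ref{thm:main}. Their proof has three stages. A sliding-window decoder is analyzed for each ordered partition of the nodes. A geometric identity, proved in \cite{ya11}, merges the resulting regions. An induction on the number of nodes then removes the constraints that come from decoding the compression indices.

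For independent messages the result is now called the noisy network coding bound. The simplest proof known to us is that of Lim, Kim, El Gamal and Chung \cite{nnc}, which can be adapted to correlated sources by indexing codewords with source sequences, as in \cite{tuncel}. It needs no ordered partitions, but it still rests on quantization codebooks and several typicality lemmas. Hou and Kramer \cite{hou} reach the same rates with short messages, and Lee and Chung \cite{lee} deduce them from a general coding theorem applied to the unfolded network. Both of these proofs also use typicality.

In this paper, we prove Theorem~\ref{thm:main} without this machinery, and Table~\ref{tab:cmp} shows what takes its place. Two choices keep the argument short. First, a node samples its test channel exactly, so there is no need to show that separately quantized words fit together. Second, one test checks a codeword and a quantization word together. A wrong candidate passes it with a probability that depends only on the node, and the analysis applies this bound only to parts of the code that the actual transmission never read.

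\begin{table}[t]
\centering
\caption{Steps of the proof in \cite{nnc} and their replacements}
\label{tab:cmp}
\begin{tabular}{|p{1.7cm}|p{3.3cm}|p{2.3cm}|}
\hline
Task & Noisy network coding & This paper\\
\hline\hline
Quantization & Codebooks of rates $\hat R_v$, covering lemma, elimination of the $\hat R_v$ & One integral (Lemma~\ref{le:race})\\
\hline
Statistics of the true signals & Proof that the chosen words are jointly typical & Exactly i.i.d., by \eqref{eq:run}\\
\hline
Dependence on the code & Conditioning on the chosen indices, by symmetry & Again \eqref{eq:run}\\
\hline
Wrong candidates & Joint typicality lemma & Bound \eqref{eq:open} and counting\\
\hline
\end{tabular}
\end{table}

The ingredients have earlier sources. From \cite{nnc} we take the repetition of the message in all blocks, decoding without recovering the quantization words, and the use of one cut per block. Sorting wrong candidates by the set of nodes that can distinguish them goes back to \cite{acly,adt}. The race of exponential clocks is the discrete Poisson functional representation of Li and El Gamal \cite{sfrl}. Li and Anantharam \cite{pml} used it to replace covering and packing lemmas. Liu and Li \cite{liu} extended that method to acyclic multi-hop networks through a refinement lemma for soft decoding, which we do not need. Our threshold test resembles the sampling protocol of \cite{br}, and treating the code as a supply of checks for a Slepian-Wolf decoder is in the spirit of \cite{osrb}. The quantities $r_v$ below and the identity in Lemma~\ref{le:cut} already occur in \cite{ya09}. Our contribution is the way these pieces are assembled. The proof does not rely on any of the cited results.

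\section{Preliminaries and Definitions}
All alphabets are finite and logarithms are to base $2$. The set of nodes is $\cV=\{1,\dots,N\}$. For $\cW\subseteq\cV$ we write $\cW^C=\cV\setminus\cW$, $X_{\cW}=(X_v:v\in\cW)$ and $r_{\cW}=\sum_{v\in\cW}r_v$. Boldface letters are words, and the subscript $[j]$ refers to block $j$. When the arguments of $p(\cdot)$ or $p(\cdot|\cdot)$ are words, the memoryless extension of the single-letter law is meant. By the weak law of large numbers, if $(\mathbf{F},\mathbf{G})$ consists of $k$ i.i.d. copies of a pair $(F,G)$, then
\begin{equation}
\label{eq:lln}
-\tfrac1k\log p(\mathbf{F}|\mathbf{G})\to H(F|G)\quad\text{in probability.}
\end{equation}

The network is a memoryless channel $p(y_{\cV}|x_{\cV})$, on which node $v$ sends $X_v\in\cX_v$ and receives $Y_v\in\cY_v$. Node $v\in\cA\subseteq\cV$ observes the component $U_v\in\cU_v$ of a memoryless source $p(u_{\cA})$. For $v\notin\cA$ we let $U_v$ be constant. The receivers form a set $\cB\subseteq\cV$, which may intersect $\cA$.

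\begin{definition}
\label{def:code}
An $(m,\ell)$ code consists of encoders
\[
f_{v,t}:\cU_v^m\times\cY_v^{t-1}\to\cX_v,\qquad v\in\cV,\ 1\le t\le\ell,
\]
and decoders $g_d:\cU_d^m\times\cY_d^{\ell}\to\cU_{\cA}^m$ for $d\in\cB$. The sources can be \emph{reliably multicast} if there is a sequence of codes with $m,\ell\to\infty$ and $m/\ell\to1$ along which $\Prob(g_d(U_d^m,Y_d^{\ell})\ne U_{\cA}^m)\to0$ for every $d\in\cB$.
\end{definition}

\section{Summary of Main Results}
Consider auxiliary variables $\hY_{\cV}$ and a joint law
\begin{equation}
\label{eq:dist}
p(u_{\cA})\Big[\prod_{v\in\cV}p(x_v)p(\hy_v|x_v,y_v)\Big]p(y_{\cV}|x_{\cV}).
\end{equation}
For $\cW\subseteq\cV$ and $d\in\cW^C$, the value of the cut $\cW$ is
\begin{multline}
\label{eq:cut}
C_d(\cW)=I(X_{\cW};Y_d\hY_{\cW^C\setminus\{d\}}|X_{\cW^C})\\
-I(Y_{\cW};\hY_{\cW}|X_{\cV}Y_d\hY_{\cW^C\setminus\{d\}}).
\end{multline}

\begin{theorem}[Yassaee and Aref {\cite[Theorem 1]{ya09}}]
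\label{thm:main}
Suppose that for some law \eqref{eq:dist} and every nonempty $\cS\subseteq\cA$,
\begin{equation}
\label{eq:main}
H(U_{\cS}|U_{\cA\setminus\cS})<\min_{d\in\cB\setminus\cS}\ \min_{\cS\subseteq\cW\subseteq\cV\setminus\{d\}}C_d(\cW),
\end{equation}
where an empty minimum is $+\infty$. Then $U_{\cA}$ can be reliably multicast to $\cB$.
\end{theorem}

\begin{IEEEproof}
Section~\ref{sec:proof} contains the complete proof.
\end{IEEEproof}

\begin{remark}
Nothing is assumed for $\cS=\emptyset$, so a cut that contains no source may have a negative value. The codes we construct have $m=\ell$. Like those of \cite{nnc}, they are decoded only after the last block. Sliding-window decoding is a feature of the scheme in \cite{ya09}, but it is not part of the theorem.
\end{remark}

\begin{remark}
The proof uses the memorylessness of the source only to know that $-\frac1m\log p(U_{\cS}^m|U_{\cA\setminus\cS}^m)$ converges in probability. It therefore covers any source for which these quantities have constant limits, with the limits placed on the left of \eqref{eq:main}. Independent uniform messages of rates $R_v$ have the limits $\sum_{v\in\cS}R_v$. For jointly stationary ergodic sources, the Shannon-McMillan theorem shows that the limits are the conditional entropy rates.
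\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
Subsection~\ref{sub:code} describes a random code. Subsection~\ref{sub:error} shows that its error probability vanishes if one inequality holds for each increasing chain of cuts. Subsection~\ref{sub:final} obtains these inequalities from \eqref{eq:main} by a telescoping sum.

\subsection{Tree Encoding/Maximum-Likelihood Decoding}
\label{sub:code}
We send $m=nL$ source symbols in $L$ blocks of $n$ channel uses. The integer $L$ and a slack $\epsilon>0$ stay fixed as $n\to\infty$. Put $Z_v=(X_v,\hY_v)$ and
\[
r_v=H(X_v)+H(\hY_v|X_vY_v),\qquad \theta_v=2^{-n(r_v-\epsilon)}.
\]
A \emph{clock} is an exponential random variable of mean $1$. Quantization will use the following standard fact.

\begin{lemma}
\label{le:race}
Let $q$ be a p.m.f. on a finite set, let $(E_a)$ be independent clocks, and let $K$ minimize $E_a/q(a)$ over the support of $q$. For $q(a)>0$ and $s\ge0$,
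\[
\Prob(K=a)=q(a),\qquad \Prob(E_a>s\,|\,K=a)=e^{-s/q(a)}.
\]
\end{lemma}
\begin{IEEEproof}
Conditioning on $E_a=t$ gives
\begin{align*}
\Prob(K=a,E_a>s)&=\int_s^\infty e^{-t}\prod_{a'\ne a}e^{-tq(a')/q(a)}\,dt\\
&=\int_s^\infty e^{-t/q(a)}\,dt=q(a)e^{-s/q(a)}.
\end{align*}
Take $s=0$ for the first claim, and divide for the second.
\end{IEEEproof}

\subsubsection*{Codebook generation at node $v$}
A \emph{history} of depth $j$ is any string $h=(\bu_v,\bz_{v,[1]},\dots,\bz_{v,[j]})$, where $\bu_v\in\cU_v^m$ and each \emph{step} $\bz_{v,[i]}$ is a pair $(\bx,\bhy)\in\cX_v^n\times\hat{\cY}_v^n$. Every history $h$ of depth less than $L$ receives a random \emph{label}. The label consists of a codeword $\bx_v(h)$, drawn i.i.d. from $p(x_v)$, and a clock $E_v(h,\bhy)$ for each $\bhy\in\hat{\cY}_v^n$. All codewords and clocks of all nodes are independent. Together they form the code, which is known to every node.

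\subsubsection*{Encoding at node $v$}
The node starts from the history $h=(\bu_v)$, which is its whole source word. In each block it sends $\bx=\bx_v(h)$, receives $\by$, computes
\begin{equation}
\label{eq:quant}
\bhy=\arg\min_{\bhy'}\ E_v(h,\bhy')\big/p(\bhy'|\bx,\by),
\end{equation}
and appends the step $(\bx,\bhy)$ to $h$. Here and below, ties are broken in a fixed order.

\subsubsection*{Decoding at node $d$}
Call a step $(\bx,\bhy)$ out of a history $h$ of node $v$ \emph{open} if
\[
\bx=\bx_v(h)\quad\text{and}\quad p(\bx)\,E_v(h,\bhy)\le\theta_v.
\]
This depends only on the label of $h$. A clock is at most $s$ with probability at most $s$, so every fixed step satisfies
\begin{equation}
\label{eq:open}
\Prob(\text{the step is open})\le p(\bx)\cdot\frac{\theta_v}{p(\bx)}=\theta_v.
\end{equation}
(If $p(\bx)=0$, the probability is zero.)

A \emph{hypothesis} $(\bu'_{\cV},\bz'_{\cV,[1]},\dots,\bz'_{\cV,[L]})$ specifies one history of depth $L$ for each node. It is open if all its $NL$ steps are open. Its \emph{score} at node $d$ is
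\[
p(\bu'_{\cV})\prod_{j=1}^L p(\bz'_{\cV,[j]},\by_{d,[j]}).
\]
Among the open hypotheses that contain its own actual history, node $d$ selects one of highest score and outputs $\bu'_{\cA}$. If there is none, it outputs a fixed word.

For each realization of the code, the history of a node is a function of its source word and its past received words. These rules therefore form an $(m,m)$ code in the sense of Definition~\ref{def:code}.

\subsection{Error Probability Analysis}
\label{sub:error}
A \emph{run} $\omega$ lists the source words $\bu_{\cV}$ and the words $(\bx_{\cV,[j]},\by_{\cV,[j]},\bhy_{\cV,[j]})$ of all $L$ blocks. It determines the \emph{true} hypothesis. It also determines the $NL$ \emph{visited} labels, namely those of the true histories of depths $0,\dots,L-1$. Given the code, the probability of $\omega$ is
\begin{equation}
\label{eq:run}
p(\bu_{\cV})\prod_{j=1}^L\Big[p(\by_{\cV,[j]}|\bx_{\cV,[j]})\prod_{v\in\cV}\chi_{v,j}\Big].
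\end{equation}
Here $\chi_{v,j}$ is the indicator that the label visited by $v$ in block $j$ has codeword $\bx_{v,[j]}$ and makes \eqref{eq:quant} return $\bhy_{v,[j]}$ on receiving $\by_{v,[j]}$. For fixed $\omega$, these indicators are functions of distinct labels, so they are independent. By Lemma~\ref{le:race}, $\chi_{v,j}$ has mean $p(\bx_{v,[j]})p(\bhy_{v,[j]}|\bx_{v,[j]},\by_{v,[j]})$. Averaging \eqref{eq:run} over the code, and then applying Bayes' rule, gives two facts.
\begin{itemize}
\item[(P1)] The run consists of $nL$ i.i.d. samples from \eqref{eq:dist}.
\item[(P2)] Given $\omega$, the labels remain independent. A visited label is conditioned only on its own event $\chi_{v,j}=1$, and every other label keeps its original law.
\end{itemize}

Fix $d\in\cB$. A \emph{rival} is a hypothesis that contains the true history of $d$, has $\bu'_{\cA}\ne\bu_{\cA}$, and scores at least as high as the true hypothesis. The set of rivals is determined by $\omega$. Node $d$ can fail only if some true step is not open or some rival is open. We bound both probabilities given a run $\omega$ of positive probability. Since conditional probabilities are at most $1$, it is enough that the bounds tend to $0$ in probability.

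\subsubsection*{The true steps}
Let $(\bx,\by,\bhy)$ be the words of node $v$ in some block. By (P2) and Lemma~\ref{le:race} with $s=\theta_v/p(\bx)$, the step $(\bx,\bhy)$ fails to be open with conditional probability
\[
\exp\Big(-\frac{\theta_v}{p(\bx)\,p(\bhy|\bx,\by)}\Big).
\]
By (P1) and \eqref{eq:lln}, $\frac1n\log$ of the fraction converges in probability to $\epsilon>0$. The bound thus tends to $0$ for each of the $NL$ true steps.

\subsubsection*{The rivals}
Given a rival, let $\cW_j$ be the set of nodes whose history of depth $j$ in the rival differs from the true one. Histories that differ once differ from then on, so
\begin{equation}
\label{eq:chain}
\emptyset\ne\cW_0\subseteq\cW_1\subseteq\dots\subseteq\cW_L\subseteq\cV\setminus\{d\},\quad\cW_0\subseteq\cA.
\end{equation}
The number of such chains does not depend on $n$, so we may fix one.

A rival with this chain agrees with the truth in $\bu_{\cW_0^C}$ and in each $\bz_{\cW_j^C,[j]}$. Its score is therefore a positive factor, shared by all these rivals and by the truth, times
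\[
p(\bu'_{\cW_0}|\bu_{\cW_0^C})\prod_{j=1}^L p(\bz'_{\cW_j,[j]}|\bz_{\cW_j^C,[j]},\by_{d,[j]}).
\]
This expression is a p.m.f. in the primed variables. Let $\pi>0$ be its value at the true words. Each rival has mass at least $\pi$, so there are at most $1/\pi$ rivals with this chain.

For $v\in\cW_{j-1}$, the $j$th step of node $v$ in a rival leaves a history whose label was not visited. Different pairs $(v,j)$ give different labels. By (P2) and \eqref{eq:open}, these steps are open independently, each with probability at most $\theta_v$. We ignore the remaining steps. By the union bound, the conditional probability that some rival with this chain is open is at most
\[
\Lambda=\frac1\pi\prod_{j=1}^L\ \prod_{v\in\cW_{j-1}}\theta_v.
\]
By (P1) and \eqref{eq:lln}, $\frac1n\log\Lambda$ converges in probability to a constant that is at most
\begin{multline}
\label{eq:exp}
\lambda=L\,H(U_{\cW_0}|U_{\cA\setminus\cW_0})+LN\epsilon\\
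+\sum_{j=1}^L\Big[H(Z_{\cW_j}|Z_{\cW_j^C}Y_d)-r_{\cW_{j-1}}\Big].
\end{multline}
Hence the error probability of node $d$, averaged over the code, tends to $0$ if $\lambda<0$ for every chain \eqref{eq:chain}.

\subsection{Final Result}
\label{sub:final}
It remains to express \eqref{eq:exp} through the cut values.

\begin{lemma}
\label{le:cut}
If $d\in\cW^C$, then
\[
C_d(\cW)=r_{\cW}-H(Z_{\cW}|Z_{\cW^C}Y_d).
\]
\end{lemma}
\begin{IEEEproof}
Given $(X_d,Y_d)$, the variable $\hY_d$ is independent of all the others. We may therefore replace $\hY_{\cW^C\setminus\{d\}}$ by $\hY_{\cW^C}$ in \eqref{eq:cut}. By \eqref{eq:dist}, the two mutual informations then equal
\begin{gather*}
\sum_{v\in\cW}H(X_v)-H(X_{\cW}|Z_{\cW^C}Y_d),\\
H(\hY_{\cW}|X_{\cW}Z_{\cW^C}Y_d)-\sum_{v\in\cW}H(\hY_v|X_vY_v).
\end{gather*}
Subtract the second from the first and use the chain rule.
\end{IEEEproof}

Condition \eqref{eq:main} is a finite list of strict inequalities, so all of them hold with some common margin $\gamma>0$. In a chain \eqref{eq:chain}, each $\cW_j$ contains the nonempty set $\cW_0\subseteq\cA$ and excludes $d$. Thus $C_d(\cW_j)\ge H(U_{\cW_0}|U_{\cA\setminus\cW_0})+\gamma$ for all $j$. Substituting Lemma~\ref{le:cut} into \eqref{eq:exp} gives
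\begin{align*}
\lambda&\le-L\gamma+LN\epsilon+\sum_{j=1}^L\big(r_{\cW_j}-r_{\cW_{j-1}}\big)\\
&\le-L\gamma+LN\epsilon+r_{\cV},
\end{align*}
because the sum telescopes and every $r_v\ge0$. Choose $\epsilon=\gamma/(2N)$ and $L>2r_{\cV}/\gamma$. Then $\lambda<0$ for every receiver and every chain.

The sum over $d\in\cB$ of the error probabilities, averaged over the code, therefore tends to $0$. For each $n$, some realization of the code does at least as well as the average. These realizations prove Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Conclusions}
The multicast theorem of Yassaee and Aref follows from a single random code and an elementary error analysis. Exact sampling makes the true signals i.i.d. Once the history of node $v$ is guessed wrongly, the code supplies $n(r_v-\epsilon)$ fresh bits of checks on that guess in every block. Condition \eqref{eq:main} says that, across each cut, these checks outweigh the receiver's uncertainty about the sources, the inputs and the quantization words. Each node loses its check only in the block where the guess first goes wrong, and this loss is negligible when the number of blocks is large.

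\end{document}
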